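\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thds}{Theorem KM--PV}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the Mass Transference Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mass Transference Principle of Beresnevich and Velani is given a short,
self-contained proof, valid for all the dimension functions and metric spaces
of the original. The key result is that a cover of the $\limsup$ set with
finite total $f$-volume must cover almost every point. It follows from one
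covering estimate and one nested sequence of balls. No Cantor set or measure
is constructed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\R^k$ carries a fixed norm. A \emph{ball} $B=B(x,r)$ is closed
and comes with a centre $x$ and a radius $r(B)=r>0$. We write $B^\circ$ for the
corresponding open ball and $\lambda B$ for $B(x,\lambda r)$. A
\emph{dimension function} is a continuous, nondecreasing function
$f:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. It determines a
Hausdorff measure $\cH^f$ (see \S\ref{HM}) and a transformation of balls,
\[
B=B(x,r)\ \longmapsto\ B^f:=B\big(x,f(r)^{1/k}\big).
\]
The $\limsup$ of a sequence of sets consists of the points that belong to
infinitely many of them.

\subsection{The Mass Transference Principle}
Our subject is the following theorem of Beresnevich and Velani
\cite[Theorem 2]{BV}.

\begin{theorem}[Mass Transference Principle]\label{mtp}
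Let $f$ be a dimension function for which $r^{-k}f(r)$ is monotonic, and let
$B_1,B_2,\dots$ be balls in $\R^k$ whose radii tend to $0$. If a ball $B$
satisfies
\begin{equation}\label{hyp}
\cH^k\big(B\cap\limsup B_i^f\big)=\cH^k(B),
\end{equation}
then it also satisfies
\begin{equation}\label{concl}
\cH^f\big(B\cap\limsup B_i\big)=\cH^f(B).
\end{equation}
Moreover, \eqref{concl} holds with $B_i^\circ$ in place of $B_i$.
\end{theorem}

In \cite{BV}, \eqref{hyp} is assumed and \eqref{concl} is concluded for all
balls at once. That statement is contained in the one above.

The principle was devised for the Duffin--Schaeffer problem. Use the supremum
norm, put $\I^k:=[0,1]^k$, and let $\psi:\N\to(0,\infty)$. Denote by
$\cS_k(\psi)$ the set of $\mathbf y\in\I^k$ such that, for infinitely many
$q$, we have $\|\mathbf y-\mathbf p/q\|<\psi(q)/q$ for some
$\mathbf p\in\Z^k$ with every coordinate coprime to $q$. Let $\phi$ be Euler's
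function. The Lebesgue theory is due to Koukoulopoulos and Maynard \cite{KM}
for $k=1$, and to Pollington and Vaughan \cite{PV} for $k\ge2$.

\begin{thds}
If $\sum_q(\phi(q)\psi(q)/q)^k=\infty$, then $\cS_k(\psi)$ contains almost
all of $\I^k$.
\end{thds}

Theorem 1 of \cite{BV} asserts that this statement, then a conjecture for
$k=1$, implies the next one. We include the deduction in \S\ref{DS}.

\begin{corollary}\label{cor}
Let $f$ be as in Theorem~\ref{mtp}. If
$\sum_q f(\psi(q)/q)\,\phi(q)^k=\infty$, then
$\cH^f(\cS_k(\psi))=\cH^f(\I^k)$.
\end{corollary}

\subsection{Earlier proofs}
Beresnevich and Velani build a Cantor subset of $\limsup B_i$ whose levels are
divided into sub-levels. They spread a measure over it and estimate the
measure of an arbitrary ball. Hussain and Simmons \cite{HS} shortened this
considerably. They strengthen the covering lemma of \cite{BV}, use it to put a
suitable measure on finitely many $B_i$ inside each ball, and combine these
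measures along a tree. The Mass Distribution Principle then applies.

Two later proofs use Hausdorff content. Eriksson-Bique \cite{EB} deduces the
principle from a general lower bound for the content of $\limsup$ sets in
complete metric spaces. He \cite{He} shows that the $G_\delta$ sets satisfying
a uniform content bound in every ball have full Hausdorff measure and are
closed under countable intersection. This refines the large intersection
theory of Falconer \cite{Fal} and Durand \cite{Dur}. The papers
\cite{HS,EB,He} all treat sets more general than balls; see \cite{AD} for a
survey of such extensions.

In each of these proofs a quantitative bound, on a measure or on a content,
has to survive infinitely many steps.

\subsection{Statement of results}
We prove Theorem~\ref{mtp} by carrying only a qualitative property from one
step to the next. Fix a sequence of balls $A_j$ with
$\sum f(r(A_j))<\infty$. Call a set \emph{exposed} if the part of it outside
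$\bigcup A_j$ has positive Lebesgue measure. The main step,
Lemma~\ref{key}, is that
\begin{center}
\emph{every exposed open set contains infinitely many exposed balls $B_i$.}
\end{center}
Removing one $A_j$ from an exposed open set leaves it exposed and open. So we
can choose nested balls $B_i$ that avoid $A_1,A_2,\dots$ in turn, and obtain a
point of $\limsup B_i$ that is not covered. Hence a cover of $\limsup B_i$
leaves nothing exposed (Theorem~\ref{cover}), and Theorem~\ref{mtp} follows by
comparing volumes.

The complete proof consists of \S\ref{balls}, \S\ref{deduce} and
Sections~\ref{seckey} and~\ref{secproof}. Beyond the basic properties of
Lebesgue and Hausdorff measure, it quotes nothing. In Section~\ref{last} the
same argument gives the metric space version \cite[Theorem 3]{BV}.

Several ingredients are old. The plan of fixing a cover and constructing a
point that escapes it goes back to Jarn\'{\i}k \cite{Jar}; see also Baker and
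Schmidt \cite{BS}. The nesting is that of Baire's theorem, and a nested
sequence of balls also occurs in one case of the argument of \cite{EB}. Covers
of almost all of a set underlie Daviaud's essential Hausdorff content
\cite{Dav}. The estimate in Lemma~\ref{key} is modelled on the usual proof of
the Hardy--Littlewood maximal inequality. The contribution of this note is
Lemma~\ref{key} and its use in place of the quantitative constructions.

\section{Preliminaries}

\subsection{Hausdorff measures}\label{HM}
We follow the conventions of \cite{BV}. The \emph{$f$-volume} of a ball $L$ is
$V^f(L):=f(r(L))$. A \emph{$\rho$-cover} of a set $F$ is a sequence of balls
$A_1,A_2,\dots$ of radius at most $\rho$ whose union contains $F$. Put
\[
\cH^f_\rho(F):=\inf\sum_jV^f(A_j),\qquad
\cH^f(F):=\lim_{\rho\to0}\cH^f_\rho(F),
\]
the infimum being over all $\rho$-covers. Admitting finite covers would not
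change it. For $f(r)=r^k$ we write $\cH^k_\rho$ and $\cH^k$. Directly from the
definition, if $r^{-k}f(r)\to l<\infty$ as $r\to0$, then
\begin{equation}\label{finite}
\cH^f(F)=l\,\cH^k(F)\qquad\text{for every bounded set }F.
\end{equation}

Let $m$ be Lebesgue measure, normalised so that $m(L)=r(L)^k$ for every ball
$L$. Thus $m(L^f)=V^f(L)$. The measures $m$ and $\cH^k$ are comparable (see
\cite[Chapter 4]{Mat}), and ``almost all'' refers to either.

\subsection{Two facts about balls}\label{balls}
The first is Vitali's covering lemma in its simplest form.

\begin{lemma}\label{vitali}
\textup{(i)} If balls $L$ and $M$ meet and $r(L)\le r(M)$, then $L\subset3M$.

\textup{(ii)} Let $\{L_i\}_{i\in I}$, where $I\subset\N$, be balls whose radii
tend to $0$ if $I$ is infinite. Then there is $I'\subset I$ such that the
$L_i$ with $i\in I'$ are disjoint and
$\bigcup_{i\in I}L_i\subset\bigcup_{i\in I'}3L_i$.
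\end{lemma}

\begin{proof}
Part (i) is the triangle inequality. For (ii), run through the balls in order
of nonincreasing radius, and keep each one that misses all those already kept.
A rejected ball meets a kept ball that is at least as large, so (i) applies.
\end{proof}

We shall see in \S\ref{deduce} that there is no loss in assuming that
\begin{equation}\label{normal}
r^{-k}f(r)\ \text{ is nonincreasing and at least }1.
\end{equation}
In that case $L\subset L^f$ and $m(L)\le V^f(L)$ for every ball $L$.

\begin{lemma}\label{volume}
Assume \eqref{normal}. If countably many balls $A_j$ cover almost all of
$L^\circ$, where $L$ is a ball, then $\sum_jV^f(A_j)\ge V^f(L)$.
\end{lemma}

\begin{proof}
Let $r=r(L)$. If some $A_j$ has radius at least $r$, that term alone suffices.
Otherwise \eqref{normal} gives
\[
\sum_jV^f(A_j)\ \ge\ \frac{f(r)}{r^k}\sum_jm(A_j)\ \ge\
\frac{f(r)}{r^k}\,m(L^\circ)\ =\ V^f(L).\qedhere
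\]
\end{proof}

\section{A covering principle}

The following statement is the core of the Mass Transference Principle. It is
proved in Sections~\ref{seckey} and~\ref{secproof}.

\begin{theorem}\label{cover}
Let $f$ be a dimension function satisfying \eqref{normal}, and let
$B_1,B_2,\dots$ be balls whose radii tend to $0$. Let $\Omega$ be a bounded
open set, almost all of which lies in $\limsup B_i^f$. If balls
$A_1,A_2,\dots$ with $\sum_jV^f(A_j)<\infty$ cover
$\Omega\cap\limsup B_i^\circ$, then they cover almost all of $\Omega$.
\end{theorem}

\begin{remark}
Typically $\limsup B_i^\circ$ is a Lebesgue null set, so it has covers of
arbitrarily small total volume. The theorem shows that such covers must have
infinite total $f$-volume.
\end{remark}

\subsection{Proof of Theorem~\ref{mtp}}\label{deduce}
Let $l:=\lim_{r\to0}r^{-k}f(r)\in[0,\infty]$. If $l=0$, then $\cH^f(B)=0$ by
\eqref{finite}, and we are done. Otherwise replace $f(r)$ by
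\[
(l+1)\,r^k\quad\text{if }l<\infty,\qquad\qquad
\max\{f(r),r^k\}\quad\text{if }l=\infty.
\]
This multiplies $\cH^f$ by a positive constant and shrinks at most finitely
many of the $B_i^f$. So \eqref{hyp} is preserved and \eqref{concl} is
unaffected. We may therefore assume \eqref{normal}, and we let $l$ denote the
limit for the new $f$.

Put $\Omega:=B^\circ$ and $\Lambda:=\limsup B_i^\circ$. Let $\{A_j\}$ be a
$\rho$-cover of $\Omega\cap\Lambda$ with $\sum V^f(A_j)<\infty$. By
\eqref{hyp} and Theorem~\ref{cover}, it covers $\Omega$ apart from a set of
$\cH^k$-measure zero. Together with \eqref{normal}, this gives
\[
\cH^k_\rho(\Omega)\ \le\ \sum_jr(A_j)^k\ \le\
\frac{\rho^k}{f(\rho)}\sum_jV^f(A_j).
\]
Take the infimum over covers and let $\rho\to0$ to obtain
\begin{equation}\label{lower}
\cH^f(\Omega\cap\Lambda)\ \ge\ l\,\cH^k(\Omega).
\end{equation}
Now $\cH^k(\Omega)=\cH^k(B)>0$. So the right-hand side is infinite if
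$l=\infty$, and equals $\cH^f(B)$ by \eqref{finite} if $l<\infty$. Since
$\Omega\cap\Lambda\subset B\cap\limsup B_i\subset B$, both assertions of
Theorem~\ref{mtp} follow.\qed

\subsection{Proof of Corollary~\ref{cor}}\label{DS}
Apart from the first reduction, this is the argument of \cite{BV}. For large
$q$ choose $\delta_q$ with $f(\delta_q)=\phi(q)^{-k}$, so that $\delta_q\to0$.
Replacing $\psi(q)$ by $\min\{\psi(q),q\delta_q\}$ can only shrink
$\cS_k(\psi)$. The series still diverges, since every altered term equals $1$.
We may thus assume that $\psi(q)/q\to0$.

Let $\{B_i\}$ list the balls $B(\mathbf p/q,\psi(q)/q)$ with
$\mathbf p/q\in[-1,2]^k$ and every coordinate of $\mathbf p$ coprime to $q$.
Their radii tend to $0$. The function $\theta(q):=q\,f(\psi(q)/q)^{1/k}$
satisfies the hypothesis of Theorem KM--PV, and
$\cS_k(\theta)\subset\limsup B_i^f$. Hence \eqref{hyp} holds for the ball
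$B=\I^k$. As $\I^k\cap\limsup B_i^\circ\subset\cS_k(\psi)$, the corollary
follows from Theorem~\ref{mtp}.\qed

\section{The exposed ball lemma}\label{seckey}

Let $f$, $\{B_i\}$ and $\Omega$ be as in Theorem~\ref{cover}, and fix any
balls $A_1,A_2,\dots$ with $\sum_jV^f(A_j)<\infty$. Recall that a set $S$ is
\emph{exposed} if $m(S\setminus\bigcup_jA_j)>0$.

\begin{lemma}\label{key}
If $W\subset\Omega$ is open and exposed, then there are infinitely many $i$
such that $B_i\subset W$ and $B_i^\circ$ is exposed.
\end{lemma}

\begin{proof}
Suppose, on the contrary, that there is no such $i$ beyond some index $G$. Fix
$n\in\N$ and put
\[
W_n:=W\setminus(A_1\cup\dots\cup A_n),\qquad \ve_n:=\sum_{j>n}V^f(A_j).
\]
The set $W_n$ is open and $r(B_i^f)\to0$. So the balls $B_i^f$ with $i>G$ and
$B_i^f\subset W_n$ cover almost all of $W_n$. Discard those that lie in some
$3A_j$ with $j>n$, and let $I$ index the rest. Then
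\begin{equation}\label{split}
m(W_n)\ \le\ \sum_{j>n}m(3A_j)+m\Big(\bigcup_{i\in I}B_i^f\Big).
\end{equation}

Let $i\in I$. Since $B_i\subset B_i^f\subset W_n$, the set $B_i^\circ$ is not
exposed. Almost all of it is therefore covered by the $A_j$ that meet it. Each
such $A_j$ has $j>n$, because $B_i\subset W_n$. Each is also contained in
$3B_i^f$, by Lemma~\ref{vitali}(i), because $B_i^f\not\subset3A_j$. Hence
Lemma~\ref{volume} gives
\begin{equation}\label{charge}
V^f(B_i)\ \le\sum_{j>n,\ A_j\subset3B_i^f}V^f(A_j).
\end{equation}

Apply Lemma~\ref{vitali}(ii) to the balls $3B_i^f$, $i\in I$, to obtain
$I'\subset I$. No $A_j$ lies in two of the disjoint balls $3B_i^f$, $i\in I'$.
Summing \eqref{charge} over $I'$, we find that
\[
m\Big(\bigcup_{i\in I}B_i^f\Big)\ \le\ \sum_{i\in I'}m(9B_i^f)\ =\
9^k\sum_{i\in I'}V^f(B_i)\ \le\ 9^k\ve_n.
\]
Also $m(3A_j)\le3^kV^f(A_j)$. So \eqref{split} yields
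\begin{equation}\label{end}
m\Big(W\setminus\bigcup_jA_j\Big)\ \le\ m(W_n)\ \le\ (3^k+9^k)\,\ve_n.
\end{equation}
Since $\ve_n\to0$ as $n\to\infty$, the set $W$ is not exposed. This is a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{cover}}\label{secproof}

Suppose that $\Omega$ is exposed, and put $\Omega_0:=\Omega$ and $i_0:=0$.
Given an exposed open set $\Omega_{n-1}\subset\Omega$, the set
$\Omega_{n-1}\setminus A_n$ is again exposed and open. By Lemma~\ref{key},
there is $i_n>i_{n-1}$ such that
\[
B_{i_n}\subset\Omega_{n-1}\setminus A_n\qquad\text{and}\qquad
\Omega_n:=B_{i_n}^\circ\ \text{ is exposed.}
\]
The compact balls $B_{i_n}$ are nested, so they have a common point. It lies
in every $\Omega_n$, hence in $\Omega\cap\limsup B_i^\circ$, but it lies in no
$A_n$. This contradicts the assumption that the $A_n$ cover
$\Omega\cap\limsup B_i^\circ$.\qed

\medskip
The proof of the Mass Transference Principle is now complete.

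\section{Final comments}\label{last}

\subsection{Metric spaces}
Let $X$ be a locally compact, separable metric space, with balls and Hausdorff
measures defined as before. Let $g$ be a dimension function. Suppose that
there are positive constants $\lambda,c_1,c_2,r_0$ such that
$g(2r)\le\lambda g(r)$ for all $r$, and
\[
c_1\,g(r)\le\cH^g(B(x,r))\le c_2\,g(r)\qquad(x\in X,\ r\le r_0).
\]
For small $r$ put $B(x,r)^f:=B(x,g^{-1}(f(r)))$, where $g^{-1}(t)$ is the
largest $s$ with $g(s)=t$. This is the setting of \cite[Theorem 3]{BV}, which
reads as follows.

\begin{theorem}\label{general}
Let $f$ be a dimension function for which $f/g$ is monotonic, and let
$B_1,B_2,\dots$ be balls in $X$ whose radii tend to $0$. If
$\cH^g(B\cap\limsup B_i^f)=\cH^g(B)$ for every ball $B$, then
$\cH^f(B\cap\limsup B_i)=\cH^f(B)$ for every ball $B$.
\end{theorem}

\begin{proof}
We repeat the argument with $g(r)$ in place of $r^k$ and with $m:=\cH^g$. Call
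an open ball \emph{small} if it has compact closure and radius at most $r_0$.
Small balls have positive, finite measure. Every ball contains a small one,
and countably many small ones cover $X$.

Let $l:=\lim_{r\to0}f(r)/g(r)$. If $l=0$, then $\cH^f$ vanishes on small balls
and hence on $X$. Otherwise, replacing $f$ by $(l+1)g$ or $\max\{f,g\}$ as in
\S\ref{deduce}, we may assume that $f/g$ is nonincreasing and at least $1$.
Then $B_i\subset B_i^f$. Omit finitely many $B_i$ so that $9r(B_i^f)\le r_0$
for all $i$, and consider only balls $A_j$ with $3r(A_j)\le r_0$. Let $\Omega$
be a small ball.

Lemma~\ref{vitali} holds in any metric space. By the continuity of $g$, we
have $m(L^\circ)\ge c_1g(r(L))$ whenever $r(L)\le r_0$. So the proof of
Lemma~\ref{volume} gives $V^f(L)\le(c_2/c_1)\sum_jV^f(A_j)$ for such $L$. In
the proof of Lemma~\ref{key} we now use
\[
m(3A_j)\le c_2\lambda^2\,V^f(A_j),\qquad
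m(9B_i^f)\le c_2\lambda^4\,V^f(B_i).
\]
The only effect is that $3^k+9^k$ in \eqref{end} becomes
$c_2\lambda^2+c_2^2\lambda^4/c_1$. Section~\ref{secproof} is unchanged, since
closed subsets of $\Omega$ are compact. The derivation of \eqref{lower} then
gives
\[
\cH^f(\Omega\cap\Lambda)\ge l\,\cH^g(\Omega),\qquad
\Lambda:=\limsup B_i^\circ,
\]
for every small ball $\Omega$.

If $l=\infty$, it follows that $\cH^f(B\cap\Lambda)=\infty$ for every ball
$B$. If $l<\infty$, then $\cH^f=l\,\cH^g$, and so the Borel set
$\Omega\setminus\Lambda$ is null for every small $\Omega$. Hence
$\cH^f(X\setminus\Lambda)=0$. In both cases the theorem follows.
\end{proof}

\subsection{Countable intersections}
Suppose that for each $t\in\N$ a sequence $\{B_{t,i}\}_{i\in\N}$ satisfies the
hypotheses of Theorem~\ref{mtp}, with the same $f$ and $B$. Choose a sequence
$t_1,t_2,\dots$ that takes every value in $\N$ infinitely often. At the $n$-th
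step of Section~\ref{secproof}, apply Lemma~\ref{key} to the balls
$\{B_{t_n,i}\}_{i\in\N}$. The uncovered point then lies in all the $\limsup$
sets at once, and \S\ref{deduce} gives
\[
\cH^f\Big(B\cap\bigcap_{t\in\N}\limsup_{i\to\infty}B_{t,i}\Big)=\cH^f(B).
\]
So the proof also recovers, for balls, the stability under countable
intersection established in \cite{He}.

\end{document}
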